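\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ #1\par\nopagebreak\smallskip}

\begin{document}

\title{Sharp stability of Hill's spherical vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill's spherical vortex is known to be orbitally stable among axi-symmetric Euler flows without swirl whose relative vorticity is non-negative. The existing proofs use compactness and give no rate. We find the optimal rate in the norm defined by the impulse: up to a translation, a perturbation of size $\delta$ remains of size at most $C\sqrt\delta$ for all time, and there are vortex patches for which it reaches $c\sqrt\delta$. The upper bound rests on a quantitative rearrangement inequality of Frank and Lieb, applied in five dimensions. The lower bound comes from the flow near the front stagnation point. When the vorticity may change sign, we show that stability in this norm is false. We prove that the vortex is still stable in energy and in $L^1$ for times of order $1/\delta$, and for all time unless the maximum of the vorticity grows to order $1/\delta$.
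\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hill's vortex and its stability: Choi (2024), Abe--Woo (2026)}\ \\

Consider the incompressible Euler equations
\[
\partial_tu+(u\cdot\nabla)u+\nabla \mathsf p=0,\qquad \operatorname{div}u=0,\qquad x\in\R^3,\quad t>0,
\]
and let $(r,\theta,z)$ be cylindrical coordinates. An axi-symmetric flow without swirl has vorticity $\omega=r\xi(t,r,z)e_\theta$, and its \textit{relative vorticity} $\xi$ solves
\begin{equation}\label{euler}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\K[\xi]:=\curl(-\Delta)^{-1}(r\xi e_\theta).
\end{equation}
We write $f^\sigma=f(\cdot-\sigma e_z)$ for an axial translate of a function, and use the same notation for sets. Hill's vortex \cite{Hill} is $\xi_H=1_B$, where $B$ is the unit ball. Its velocity is $u_H=\K[\xi_H]$, and $\xi_H^{Wt}$ solves \eqref{euler} with $W=2/15$. In the frame moving with the vortex, the stream function is
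\begin{equation}\label{Psi}
\Psi=\frac{r^2}{10}\,(1-|x|^2)\quad\text{for }|x|\le1,\qquad \Psi=-\frac{r^2}{15}\,(1-|x|^{-3})\quad\text{for }|x|\ge1.
\end{equation}

Benjamin \cite{Ben} proposed to study vortex rings by maximizing the energy at a given impulse $\frac12\int r^2\xi\,dx$. Wan \cite{Wan} showed that $\xi_H$ is a nondegenerate local maximizer, and Burton \cite{Bur} characterized it as a global one. Nonlinear stability was proved by Choi \cite[Theorem 1.2]{Choi}: for each $\varepsilon>0$ there is $\delta>0$ such that, if $\xi_0\ge0$, $\xi_0,r\xi_0\in L^\infty$ and
\begin{equation}\label{choi_norm}
\|\xi_0-\xi_H\|_{L^1\cap L^2}+\|r^2(\xi_0-\xi_H)\|_{L^1}\le\delta,
\end{equation}
then at all times $\xi(t)$ is $\varepsilon$-close in the same norm to a translate of $\xi_H$. Choi and Jeong \cite{CJ1} deduced that the perturbed vortex moves at nearly the speed $W$. Recently Abe and Woo \cite[Theorem 1.5(iv)]{AW} replaced $L^1\cap L^2$ by $L^q$ for any $1<q<\infty$, so that no condition on the circulation is needed.

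The proofs in \cite{Choi,AW} go through compactness of maximizing sequences, and they do not say how $\varepsilon$ depends on $\delta$. They also need $\xi_0\ge0$. The problem of removing this condition is raised in \cite[Remark 1.6]{Choi} and again in \cite[Section 1.4]{ACJQ}. This paper addresses both the rate and the sign condition.

\subsection{Main Theorems \ref{thm_patch}, \ref{thm_gen}: the optimal rate}\ \\

We begin with vortex patches, for which we determine the modulus of stability in the impulse norm $\|r^2\cdot\|_{L^1}$ up to a constant factor. From now on, $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.

\begin{thm}\label{thm_patch}
There are constants $\delta_0,c,C>0$ such that the following hold for $0<\delta\le\delta_0$.

(i) If $A_0\subset\R^3$ is a bounded axi-symmetric measurable set with $\int_{A_0\triangle B}r^2dx\le\delta$, then the solution $\xi(t)=1_{A_t}$ of \eqref{euler} satisfies
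\[
\inf_{\sigma\in\R}\int_{A_t\triangle B^\sigma}r^2dx\le C\sqrt\delta\qquad\text{for all }t\ge0.
\]

(ii) There are such a set $A_0$ and a time $T=\frac54\log\frac1\delta+O(1)$ for which
\[
\inf_{\sigma\in\R}\int_{A_T\triangle B^\sigma}r^2dx\ge c\sqrt\delta\qquad\text{and}\qquad \inf_{\sigma\in\R}\|u(T)-u_H^\sigma\|_2\ge c\sqrt\delta .
\]
\end{thm}

Part (i) is a special case of the next theorem. Let $\Y$ be the space of axi-symmetric functions $\xi$ with
\[
r^2\xi\in L^1,\qquad \xi\in L^{3,1},\qquad r\xi\in L^{3,1}\cap L^\infty,
\]
where $L^{3,1}$ is the Lorentz space. It contains the data of \cite{Choi} and \cite{AW}. Membership in $\Y$ provides a unique global solution (Subsection \ref{sub_sol}); no constant below depends on the norm of $\Y$.

\begin{thm}\label{thm_gen}
Let $p>1$ and $M\ge1$. There are $\delta_0,C>0$, depending only on $p$ and $M$, with the following property. Suppose that $0\le\xi_0\in\Y$, $\|(\xi_0-1)_+\|_p\le M$, and
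\begin{equation}\label{hyp}
\|r^2(\xi_0-\xi_H)\|_1+\|(\xi_0-1)_+\|_1\le\delta,\qquad 0<\delta\le\delta_0 .
\end{equation}
Then there is a $C^1$ function $\tau(t)$ such that, for all $t\ge0$ and $1\le q<\infty$,
\begin{gather}
\|r^2(\xi(t)-\xi_H^{\tau(t)})\|_1+\|u(t)-u_H^{\tau(t)}\|_2+|\dot\tau(t)-W|\le C\sqrt\delta,\label{main1}\\
\|\xi(t)-\xi_H^{\tau(t)}\|_q\le2\|\xi_0-\xi_H\|_q+C\big(\delta\log\tfrac1\delta\big)^{\frac1{2q}}.\label{main2}
\end{gather}
Moreover, the quantity $\mathcal D(t)=\|\Psi^{\tau(t)}(\xi(t)-\xi_H^{\tau(t)})\|_1+\|(\xi(t)-1)_+\|_1$ satisfies
\begin{equation}\label{main3}
C^{-1}\mathcal D(0)\le\mathcal D(t)\le C\,\mathcal D(0)\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{rem}
The hypothesis of \cite{AW} is $\xi_0\ge0$ and $\|\xi_0-\xi_H\|_q+|\int r^2(\xi_0-\xi_H)dx|\le\delta$. It implies \eqref{hyp} with $C\delta$ in place of $\delta$, because $(\xi_0-\xi_H)_-$ is supported in $\overline B$ and $|\{\xi_0>1\}|\le|B|+\delta^q$. So Theorem \ref{thm_gen} contains the stability theorems for Hill's vortex in \cite{Choi,AW} and gives them explicit rates. For example, one can take $\varepsilon=C(\delta\log\frac1\delta)^{1/2}$ in the patch theorem \cite[Theorem 1.1]{Choi} and $\varepsilon=C(\delta\log\frac1\delta)^{1/4}$ in \cite[Theorem 1.2]{Choi}. Condition \eqref{hyp} is strictly weaker than the earlier ones: it allows a long thin tube of vorticity along the axis which is large in every $L^q$, $q<\infty$.

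Our optimality statement concerns data measured by \eqref{hyp}. We do not know the optimal rate when the data are measured in the stronger norm \eqref{choi_norm}.
\end{rem}

\subsection{Theorems \ref{thm_fail}, \ref{thm_sign}: vorticity of both signs}\ \\

The sign condition cannot simply be deleted from Theorem \ref{thm_gen}, nor from the theorems of \cite{Choi,AW}.

\begin{thm}\label{thm_fail}
For any $\delta,K>0$ there is an axi-symmetric $\gamma_0\in C_c^\infty(\R^3)$ with $\|\gamma_0\|_1+\|\gamma_0\|_\infty+\|r^2\gamma_0\|_1\le\delta$ such that the solution with data $\xi_H+\gamma_0$ satisfies
\[
\inf_{\sigma\in\R}\|r^2(\xi(T)-\xi_H^\sigma)\|_1\ge K\qquad\text{for some }T>0.
\]
\end{thm}

This growth takes place far from the core. The estimates without weight survive, in the following sense.

\begin{thm}\label{thm_sign}
Let $M\ge1$. There are $\delta_0,c,C>0$, depending only on $M$, with the following property. Let $\xi_0\in\Y$, of arbitrary sign, satisfy
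\[
|\xi_0|\le M,\qquad \|\xi_0-\xi_H\|_1+\|u_0-u_H\|_2^2\le\delta,\qquad 0<\delta\le\delta_0 .
\]
Let $0<T\le\infty$, and assume that at each time $t\in[0,T)$,
\begin{equation}\label{cond}
\|\omega(t)\|_\infty\le c/\delta\qquad\text{or}\qquad u^z(t,\cdot)\le W/2\ \text{ on }\{r\ge c/\delta\}.
\end{equation}
Then there is $\tau\in C^1([0,T))$ such that, for $0\le t<T$,
\begin{equation}\label{sign_concl}
\|u(t)-u_H^{\tau(t)}\|_2+|\dot\tau(t)-W|\le C\sqrt\delta,\qquad \|\xi(t)-\xi_H^{\tau(t)}\|_1\le C\sqrt{\delta\log\tfrac1\delta}.
\end{equation}
If $\|\omega_0\|_\infty\le c/(2\delta)$, then \eqref{cond} holds automatically with $T=c/(2M\delta)$.
\end{thm}

\begin{rem}
The constants do not depend on $T$. So the vortex can be destroyed only after the perturbation has been stretched to vorticity of order $1/\delta$ and has produced, at distance at least $c/\delta$ from the axis, an axial velocity larger than $W/2$. We are not able to exclude this, and beyond the time $c/(2M\delta)$ Theorem \ref{thm_sign} is conditional. The asymptotic and numerical study \cite{CGV} suggests that anti-parallel rings do accelerate as they expand.
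\end{rem}

\subsection{Ideas of proof}\ \\

As in Amick--Fraenkel \cite{AF}, we regard $\xi$ as a function on $\R^5$. The impulse becomes its mass, and the kinetic energy becomes its Newtonian energy. For $0\le\xi\le1$, the bound $C\sqrt\delta$ in the impulse norm then follows quickly from the quantitative Riesz inequality of Frank--Lieb \cite{FL}, which builds on work of Christ \cite{Christ} (see also \cite{BC}). We need a stronger statement, namely that the conserved quantities control $\int|\Psi||\xi-\xi_H|dx$ \textit{linearly} (Theorem \ref{thm_coer}). A weighted distance of this kind was used for the circular patch by Sideris--Vega \cite{SV}.

The weight $|\Psi|$ vanishes both on the sphere and on the axis. The crossing of these two sets is responsible for the logarithm in \eqref{main2}, and it also leads to the lower bound. We attach to $B$ a piece of volume $\epsilon$ at distance about $\sqrt\epsilon$ from the axis, near the front stagnation point. Its impulse is about $\epsilon^2$. The flow spreads this volume over the sphere, where its impulse is about $\epsilon$. The role of the stagnation points in the linearized motion was identified by Moffatt--Moore \cite{MM}. We follow the nonlinear motion with an expanding test function, and Theorem \ref{thm_coer} makes the errors summable in time.

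For Theorem \ref{thm_sign} we apply Theorem \ref{thm_coer} to the vorticity in a bounded region around the core. Its interaction with the wake is integrated along particle trajectories. This strategy is due to Abe--Jeong--Yao \cite{AJY} and Abe--Choi--Jeong--Qin \cite{ACJQ} in two dimensions. Here the region has a fixed size. We can afford this because the leading part of the interaction cancels, and the rest is absorbed by the impulse that flows out of the region. As a result no moment of the perturbation has to be small, and nothing is lost in the rate.

\subsection{Other vortices}\ \\

The planar counterpart of Hill's vortex is the Lamb dipole, whose stability was proved in \cite{AC,ACJ}. Li--Song--Zhou \cite{LSZ} obtained a quantitative version, with an error linear in the initial one. The sign condition was removed in \cite{ACJQ}, where the failure of the weighted estimate is also predicted; Theorem \ref{thm_fail} confirms the axi-symmetric analogue of that prediction. No hypothesis like \eqref{cond} appears in the plane, since there a bounded vorticity with small $L^1$ norm has small velocity. For a separating pair of Hill's vortices with odd symmetry, see \cite{Sim}.

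Section \ref{sec_pre} collects preliminary facts. In Section \ref{sec_stab} we state the coercivity theorem and derive Theorem \ref{thm_gen} from it. The coercivity theorem is proved in Section \ref{sec_coer}, and the lower bound in Section \ref{sec_low}. Sections \ref{sec_fail} and \ref{sec_sign} contain the proofs of Theorems \ref{thm_fail} and \ref{thm_sign}.

\section{Preliminaries}\label{sec_pre}

We write $f_\pm=\max\{\pm f,0\}$, $m(\eta)=\sqrt{\eta\log(1/\eta)}$, and $B_R(x)$ for a ball, with $B_R=B_R(0)$. The symbols $\lesssim$ and $\sim$ hide positive constants that depend only on the parameters fixed in the statement at hand.

\subsection{Biot--Savart law in five dimensions}\ \\

A function of $(r,z)$ is also a function of $y\in\R^5$, with $r^2=y_1^2+\dots+y_4^2$ and $z=y_5$. For such functions $dy=\pi r^2dx$. Integrals in $dx$ are taken over $\R^3$, and integrals in $dy$ over $\R^5$. The stream function $\psi=\psi[\xi]$ and the velocity are given by (see \cite{AF} and \cite[Appendix C]{Choi})
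\begin{equation}\label{BS}
\psi=r^2\Phi,\qquad \Phi=\Phi[\xi]=\frac1{8\pi^2|y|^3}*_{\R^5}\xi,\qquad u^r=-r\partial_z\Phi,\qquad u^z=2\Phi+r\partial_r\Phi .
\end{equation}
The impulse and the energy are
\[
P[\xi]=\frac12\int r^2\xi\,dx=\frac1{2\pi}\int\xi\,dy,\qquad
E[\xi]=\frac12\|\K[\xi]\|_2^2=\frac12\int\psi\xi\,dx=\frac1{2\pi}\int\Phi\xi\,dy .
\]
Treating the sets $\{|\xi|\le1\}$ and $\{|\xi|>1\}$ separately, we see that $\Y\subset(L^1\cap L^2)(\R^5)$. By the Hardy--Littlewood--Sobolev inequality, $E$ is finite on $\Y$. Since the kernel of $\partial_z\Phi$ is odd,
\begin{equation}\label{odd}
\int ru^r\xi\,dx=-\int\xi\,\partial_z\psi[\xi]\,dx=0 .
\end{equation}

Suppose that $\phi/r^2\in C_c^\infty(\R^3)$ is axi-symmetric, and put $Z=\curl(\phi e_\theta/r)$. This is a smooth, compactly supported, divergence-free field. For $h\in\Y$ and $v=\K[h]$, integration by parts gives
\begin{equation}\label{test}
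\int\phi h\,dx=\int Z\cdot v\,dx,\qquad \int(v\cdot\nabla\phi)h\,dx=\int Z\cdot(v\times\curl v)\,dx=\int(v\otimes v):\nabla Z\,dx .
\end{equation}

\subsection{Hill's vortex in the moving frame}\ \\

Let $\psi_H,P_H,E_H$ be the stream function, impulse and energy of $\xi_H$. Then $\psi_H=\Psi+\frac W2r^2$ is bounded, $P_H=4\pi/15$ and $E_H=8\pi/315$. The field $U=u_H-We_z$ is bounded and tangent to $\partial B$. From \eqref{Psi} and \eqref{BS},
\begin{equation}\label{U}
U^r=\frac{rz}5\min\{1,|x|^{-5}\},\qquad |u_H|\le W|x|^{-3}\quad\text{for }|x|\ge1,
\end{equation}
and
\begin{equation}\label{Psi_d}
|\Psi|\sim r^2d,\qquad\text{where } d=\min\{1,||x|-1|\}.
\end{equation}
Since $u_H\in H^1$, we have $\|u_H^\sigma-u_H\|_2\lesssim|\sigma|$. We set
\[
D[h]=\int|\Psi||h|\,dx,\qquad \F[\xi]=W(P[\xi]-P_H)-(E[\xi]-E_H).
\]
Expanding the quadratic form $E$ yields
\begin{equation}\label{expand}
\F[\xi_H+h]=-\int\Psi h\,dx-E[h]\le D[h]-E[h].
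\end{equation}
Equality holds if $0\le\xi_H+h\le1$, because then $\Psi h\le0$.

\subsection{Global solutions}\label{sub_sol}\ \\

For $\xi_0\in\Y$, of any sign, \eqref{euler} has a unique global solution for which the norms of $\xi$ in $L^{3,1}$ and of $r\xi$ in $L^{3,1}\cap L^\infty$ are locally bounded in time \cite{Dan}; see also \cite{UY}. On bounded time intervals, its velocity is bounded, continuous, and log-Lipschitz in $x$. It satisfies $|u^r|\lesssim r\|\xi_0\|_{L^{3,1}}$, and $\xi(t,X_t(x_0))=\xi_0(x_0)$, where $X_t$ is the volume-preserving flow of $u$.

Hence $\xi(t)\in\Y$, the distribution function of $\xi(t)$ is constant, and $r^2\xi(t)$ is continuous in time with values in $L^1$. The impulse is conserved by \eqref{odd}. The energy is conserved because $u$ is locally bounded in time with values in $H^1$. If also $\xi_0\in L^1\cap L^\infty$, then $\xi(t)$ is continuous in $L^1$ and $u(t)$ is continuous in $L^2$.

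\subsection{Elementary estimates}\ \\

Bounds like (c) below, which use the energy to control the velocity, appear in \cite{LJ}.

\begin{lem}\label{lem_est}
Let $h\in\Y$ and $M\ge1$.

(a) If $|h|\le M$, then
\begin{gather*}
\|\Phi[h]\|_\infty\lesssim\|r^2h\|_1^{2/5},\qquad \|\nabla\Phi[h]\|_\infty\lesssim\big\||y|^{-4}*_{\R^5}|h|\big\|_\infty\lesssim\|r^2h\|_1^{1/5},\\
\|\psi[h]\|_\infty\lesssim1+\|r^2h\|_1 .
\end{gather*}

(b) If $1<q\le3/2$, then $|\psi[h]|\lesssim(1+r^2)(\|h\|_1+\|h\|_q)$.

(c) If $|h|\le M$, then $v=\K[h]$ satisfies
\[
|v(x)|\lesssim\|v\|_2^{4/7}+\|v\|_2^{1/2}\min\{r,\|rh\|_\infty\}^{1/4}.
\]
\end{lem}

\begin{proof}
In $\R^n$, for $0<\lambda<n$, we have
\begin{equation}\label{bath}
\big\||\cdot|^{-\lambda}*f\big\|_{L^\infty}\lesssim\|f\|_{L^\infty}^{\lambda/n}\|f\|_{L^1}^{1-\lambda/n}.
\end{equation}
With $n=5$ this gives the first line of (a), and also the bound on $\psi[h]$ for $r\le1$.

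Next let $\varrho=|(r,z)-(r',z')|$. By \cite[Section 2.1]{Choi}, $\psi[h](r,z)=\int G\,h(r',z')\,r'dr'dz'$ with
\[
0\le G\lesssim_\alpha(rr')^{\alpha+1/2}\varrho^{-2\alpha},\qquad0<\alpha\le3/2 .
\]
Where $\varrho\ge r/2$ we have $r'\le3\varrho$. Taking $\alpha=3/2$, we see that this region contributes at most $C\min\{r\|h\|_1,r^{-1}\|r^2h\|_1\}$. Where $\varrho<r/2$ we have $r'\sim r$, and the contribution is at most
\[
Cr^{2+2\alpha}\int_{\varrho<r/2}\varrho^{-2\alpha}|h|\,dr'dz' .
\]
For (a), take $\alpha=1/5$. By \eqref{bath} with $n=2$, this is at most $Cr^{12/5}(r^{-3}\|r^2h\|_1)^{4/5}=C\|r^2h\|_1^{4/5}$. For (b), take $2\alpha=1-1/q$. By H\"older's inequality it is at most $Cr^{4-3/q}\|h\|_q$, and $1<4-3/q\le2$.

For (c), let $\ell>0$. The field $v-\curl(-\Delta)^{-1}(1_{B_\ell(x)}\curl v)$ is harmonic in $B_\ell(x)$. The mean value property gives
\[
|v(x)|\lesssim\ell\|\curl v\|_{L^\infty(B_\ell(x))}+\ell^{-3/2}\|v\|_{L^2(B_\ell(x))}.
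\]
Rotations about the axis produce at least $c(1+r/\ell)$ disjoint copies of $B_\ell(x)$. With $\kappa=\min\{r,\|rh\|_\infty\}$ and $\nu=\|v\|_2$, it follows that
\[
|v(x)|\lesssim\ell(\kappa+\ell)+\ell^{-1}(\kappa+\ell)^{-1/2}\nu .
\]
Take $\ell=\nu^{1/2}\kappa^{-3/4}$ if $\kappa\ge\nu^{2/7}$, and $\ell=\nu^{2/7}$ otherwise.
\end{proof}

\begin{lem}\label{lem_D}
If $h$ is axi-symmetric, $|h|\le1$ and $D[h]\le\eta\le1/4$, then
\[
\|r^2h\|_1\lesssim\sqrt\eta,\qquad\int_B|h|\,dx\lesssim m(\eta).
\]
\end{lem}

\begin{proof}
Let $0<s\le1/2$. Splitting at $d=s$ and using \eqref{Psi_d}, we get $\|r^2h\|_1\lesssim s+\eta/s$. We take $s=\sqrt\eta$.

On the sphere $|x|=\rho<1$, the set $\{\Psi<s\}$ has solid angle at most $C\min\{1,s\rho^{-2}(1-\rho)^{-1}\}$. Hence
\[
|B\cap\{\Psi<s\}|\lesssim\int_0^1\min\Big\{1,\frac s{1-\rho}\Big\}d\rho\lesssim s\log\frac1s ,
\]
and $\int_B|h|\,dx\lesssim s\log\frac1s+\eta/s$. We take $s=(\eta/\log\frac1\eta)^{1/2}$.
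\end{proof}

\section{Coercivity and stability}\label{sec_stab}

\subsection{The center of a perturbed vortex}\ \\

Fix a radial $\zeta_0\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$, and set
\[
\zeta=r^2z\,\zeta_0,\qquad N[h]=\int\min\{1,r^2\}|h|\,dx .
\]
We call $\sigma\in\R$ \textit{admissible} for $\xi$ if $N[\xi-\xi_H^\sigma]<\varepsilon_0$. Here $\varepsilon_0>0$ is a universal constant, small enough for the following lemma.

\begin{lem}\label{lem_center}
(i) If $\sigma$ is admissible for $\xi\in\Y$, there is exactly one $\tau\in[\sigma-\frac12,\sigma+\frac12]$ with $\int\zeta^\tau\xi\,dx=0$. This number, the \emph{center} of $\xi$, does not depend on the admissible $\sigma$, and
\begin{equation}\label{center}
|\tau-\sigma|\lesssim\min\{N[\xi-\xi_H^\sigma],\ \|\K[\xi]-u_H^\sigma\|_2\}.
\end{equation}

(ii) Suppose that a solution $\xi(t)$ has an admissible shift at each time of an interval. Then its center $\tau(t)$ is $C^1$ there, and $h=\xi^{-\tau}-\xi_H$, $v=\K[h]$ satisfy
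\begin{equation}\label{speed}
|\dot\tau-W|\lesssim\|r^2h\|_{L^1(B_2)}+\|v\|_2+\|v\|_2^2 .
\end{equation}
\end{lem}

In the situation of (ii) we shall always use the notation
\begin{equation}\label{frame}
\tilde\xi=\xi^{-\tau}=\xi_H+h,\qquad w=v+(W-\dot\tau)e_z,\qquad V=U+w,
\end{equation}
so that $\partial_t\tilde\xi+V\cdot\nabla\tilde\xi=0$.

\begin{proof}
Let $F(s)=\int\zeta^s\xi\,dx$. We have $|\zeta|+|\partial_z\zeta|\lesssim\min\{1,r^2\}$, and $\partial_z\zeta=r^2$ on $B_{3/2}$. So for $|s-\sigma|\le1/2$,
\[
F'(s)=-2P_H+O(\varepsilon_0)\le-P_H .
\]
Since $\zeta$ is odd in $z$, $F(\sigma)=\int\zeta^\sigma(\xi-\xi_H^\sigma)dx$. By \eqref{test}, this is bounded by a constant times the right side of \eqref{center}. Existence, uniqueness and \eqref{center} follow. As $N[\xi_H^\sigma-\xi_H^{\sigma'}]\sim\min\{1,|\sigma-\sigma'|\}$, two admissible shifts differ by $O(\varepsilon_0)$. They therefore give the same zero.

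In (ii), $F$ is $C^1$ in $(t,s)$, and admissibility of a given $\sigma$ is an open condition in $t$. The implicit function theorem shows that $\tau\in C^1$. We differentiate $\int\zeta\tilde\xi\,dx=0$ and use $\int_BU\cdot\nabla\zeta\,dx=0$ to get
\[
(\dot\tau-W)\int\tilde\xi\,\partial_z\zeta\,dx=\int(U\cdot\nabla\zeta)h\,dx+\int_Bv\cdot\nabla\zeta\,dx+\int(v\cdot\nabla\zeta)h\,dx .
\]
The integral on the left is at least $P_H$. Now \eqref{speed} follows from $|U\cdot\nabla\zeta|\lesssim r^21_{B_2}$ and \eqref{test}.
\end{proof}

\subsection{Theorem \ref{thm_coer}: coercivity of the conserved quantities}\ \\

For $\xi\in\Y$, let $\bar\xi=\min\{\xi_+,1\}$ and
\[
\eta[\xi]=(\F[\xi])_++|P[\xi]-P_H|^2+\|\xi-\bar\xi\|_1+\|r^2\xi_-\|_1 .
\]
This quantity is invariant under axial translations, and it is conserved by non-negative solutions.

\begin{thm}\label{thm_coer}
Let $p>1$ and $M\ge1$. There is $\eta_0=\eta_0(p,M)>0$ such that the following holds. If $\xi\in\Y$, $\|\xi-\bar\xi\|_p\le M$ and $\eta[\xi]\le\eta\le\eta_0$, then $\xi$ has an admissible shift. If $\tau$ is its center, then $h=\xi^{-\tau}-\xi_H$ satisfies
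\begin{equation}\label{coer}
D[h]+E[h]+\|r^2h\|_1^2\lesssim\eta,\qquad\int_Bh_-\,dx\lesssim m(\eta).
\end{equation}
\end{thm}

We postpone the proof to Section \ref{sec_coer}.

\subsection{Proof of the upper bounds (Theorems \ref{thm_gen}, \ref{thm_patch}(i))}\ \\

\begin{proof}[Proof of Theorem \ref{thm_gen}]
Write $\xi=f+g$ with $f=\bar\xi$ and $g=(\xi-1)_+$. All Lebesgue norms of $f$ and $g$ are conserved. By \eqref{expand}, \eqref{Psi_d} and \eqref{hyp},
\[
\eta[\xi(t)]=\eta[\xi_0]\lesssim\delta .
\]
Let $\tau(t)$ be the center of $\xi(t)$. Theorem \ref{thm_coer} and \eqref{speed} give \eqref{main1}.

Next, $\int f^qdx=\int\bar\xi_0^{\,q}dx\le|B|+\|\xi_0-\xi_H\|_q^q$. Therefore
\begin{align*}
\|f-\xi_H^\tau\|_q^q&\le\|\xi_0-\xi_H\|_q^q+\int_{B^\tau}\big[(1-f)^q+1-f^q\big]dx\\
&\le\|\xi_0-\xi_H\|_q^q+(1+q)\int_Bh_-\,dx .
\end{align*}
Since $\|g\|_q\le\|\xi_0-\xi_H\|_q$, the second estimate in \eqref{coer} gives \eqref{main2}.

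Finally, $\mathcal D(t)=D[h]+\|g\|_1\lesssim\eta[\xi(t)]$ by Theorem \ref{thm_coer}. For the converse, note that $\F[\xi]\le D[h]$. Both $|f-\xi_H^\tau|$ and $g$ are bounded by $|\xi-\xi_H^\tau|$. Hence $\|r^2(f-\xi_H^\tau)\|_1\lesssim\sqrt{\mathcal D(t)}$ by Lemma \ref{lem_D}, and $\|r^2g\|_1\lesssim\mathcal D(t)$ because $r^2\lesssim1+|\Psi|$. So $|P[\xi]-P_H|^2\lesssim\mathcal D(t)$. We conclude that $\mathcal D(t)\sim\eta[\xi(t)]=\eta[\xi_0]$, which is \eqref{main3}.
\end{proof}

Theorem \ref{thm_patch}(i) is the case $\xi_0=1_{A_0}$.

\section{Coercivity}\label{sec_coer}

\subsection{Quantitative Riesz inequality: Frank--Lieb (2021)}\ \\

We use the case $N=5$, $\lambda=3$ of \cite[Theorem 4]{FL}.

\begin{thm}[Frank--Lieb]\label{thm_FL}
There is $c>0$ such that the following holds. Let $f\in L^1(\R^5)$, $0\le f\le1$, $f\not\equiv0$, and let $B_a\subset\R^5$ have volume $\int f\,dy$. Then
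\[
\iint_{B_a\times B_a}\frac{dy\,dy'}{|y-y'|^3}-\iint\frac{f(y)f(y')}{|y-y'|^3}\,dy\,dy'\ge c\,a^{-3}\inf_{b\in\R^5}\|f-1_{B_a(b)}\|_{L^1(\R^5)}^2 .
\]
\end{thm}

By scaling, a ball of impulse $S$ centered on the axis has energy
\[
\mathcal E(S)=E_H(S/P_H)^{7/5}.
\]
The function $\mathcal E$ is convex, and $\mathcal E'(P_H)=7E_H/(5P_H)=W$. For axi-symmetric $f$, the left side in Theorem \ref{thm_FL} equals $16\pi^3(\mathcal E(P[f])-E[f])$.

\subsection{Short-range interactions}\ \\

The next lemma lets us absorb the energy in \eqref{expand}.

\begin{lem}\label{lem_short}
If $h\in\Y$, $|h|\le1$ and $0<\ell\le1$, then $E[h]\lesssim\ell D[h]+\ell^{-3}\|r^2h\|_1^2$.
\end{lem}

\begin{proof}
In the double integral over $\R^5\times\R^5$ that defines $E[h]$, the pairs with $|y-y'|\ge\ell$ contribute at most $C\ell^{-3}\|r^2h\|_1^2$. For the other pairs we may assume $d(y')\le d(y)$, at the cost of a factor $2$. For $s\le1$,
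\[
|\{y'\in B_s(y):d(y')\le d(y)\}|\lesssim s^4d(y).
\]
This is clear if $d(y)\ge1/2$. Otherwise the set lies in a spherical shell of width $2d(y)$, and each sphere meets $B_s(y)$ in area $O(s^4)$. Summing over $s=2^{-j}\ell$, $j\ge0$, we find
\[
\int_{|y-y'|<\ell,\ d(y')\le d(y)}\frac{dy'}{|y-y'|^3}\lesssim\ell\,d(y).
\]
These pairs therefore contribute at most $C\ell\int d\,|h|\,dy$, which is comparable to $\ell D[h]$ by \eqref{Psi_d}.
\end{proof}

\subsection{Proof of the coercivity theorem (Theorem \ref{thm_coer})}\ \\

\begin{proof}
We may assume $\eta>0$. Put $f=\bar\xi$, $g=(\xi-1)_+$ and $k=\xi-f=g-\xi_-$.

\step{Step 1 - removing the values outside $[0,1]$:}
Let $S=P[f]+P[g]=P[\xi]+P[\xi_-]$, so that $|S-P_H|\lesssim\sqrt\eta$. Fix $1<q<\min\{p,3/2\}$. By interpolation, $\|k\|_1+\|k\|_q\lesssim\eta^\vartheta$ for some $\vartheta=\vartheta(p)>0$. Lemma \ref{lem_est}(b) gives
\begin{equation}\label{Ek}
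E[k]\lesssim\eta^\vartheta\int(1+r^2)|k|\,dx\lesssim\eta^\vartheta(\eta+P[g]).
\end{equation}
By Lemma \ref{lem_est}(a), $\|\psi[f]\|_\infty\lesssim1$. Hence
\[
E[\xi]=E[f]+\int\psi[f]k\,dx+E[k]\le E[f]+C\eta+C\eta^\vartheta P[g].
\]
On the other hand, the definition of $\F$ and Taylor's formula give
\[
E[\xi]\ge E_H+W(S-P_H)-C\eta\ge\mathcal E(S)-C\eta .
\]
Also $\mathcal E(P[f])\le\mathcal E(S)P[f]/S\le\mathcal E(S)-cP[g]$. Combining the three inequalities, we get
\[
\mathcal E(P[f])-E[f]+cP[g]\le C\eta+C\eta^\vartheta P[g].
\]
The first difference is non-negative by Theorem \ref{thm_FL}. For small $\eta_0$ we conclude, using \eqref{Ek} again, that
\begin{equation}\label{trunc}
\mathcal E(P[f])-E[f]+\|r^2k\|_1+E[k]\lesssim\eta,\qquad|P[f]-P_H|\lesssim\sqrt\eta .
\end{equation}

\step{Step 2 - finding a ball centered on the axis:}
By \eqref{trunc} and Theorem \ref{thm_FL}, there is $b\in\R^5$ with $\|f-1_{B_1(b)}\|_{L^1(\R^5)}\lesssim\sqrt\eta$. By the symmetry of $f$, the same holds for $b^*=(-b_1,\dots,-b_4,b_5)$. So $|B_1(b)\triangle B_1(b^*)|\lesssim\sqrt\eta$, which forces $|b-b^*|\lesssim\sqrt\eta$. We may thus move $b$ to the axis. After translating $\xi$, we have
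\begin{equation}\label{close}
\|r^2(f-\xi_H)\|_1\lesssim\sqrt\eta .
\end{equation}

\step{Step 3 - the weighted distance and the energy:}
By the equality case of \eqref{expand}, the convexity of $\mathcal E$, and \eqref{trunc},
\[
D[f-\xi_H]-E[f-\xi_H]=\F[f]\le\mathcal E(P[f])-E[f]\lesssim\eta .
\]
Lemma \ref{lem_short} with a small fixed $\ell$, together with \eqref{close}, gives $E[f-\xi_H]\le\frac12D[f-\xi_H]+C\eta$. Hence both terms are $O(\eta)$. Adding $k$ and using \eqref{trunc}, we obtain
\[
D[\xi-\xi_H]+E[\xi-\xi_H]+\|r^2(\xi-\xi_H)\|_1^2\lesssim\eta .
\]

\step{Step 4 - passing to the center:}
The shift $0$ is admissible, and $|\tau|\lesssim\sqrt\eta$ by \eqref{center}. Since $\Psi/r^2$ is Lipschitz, $|\Psi^\tau|\le|\Psi|+C|\tau|r^2$. Moreover,
\[
\int|\Psi^\tau||\xi_H-\xi_H^\tau|\,dx+E[\xi_H-\xi_H^\tau]+\|r^2(\xi_H-\xi_H^\tau)\|_1^2\lesssim\tau^2 .
\]
The triangle inequality now gives the first estimate in \eqref{coer}. On $B$ we have $h_-=(1-f^{-\tau})+(\xi_-)^{-\tau}$. The second estimate follows from $\|\xi_-\|_1\le\eta$ and Lemma \ref{lem_D}, applied to $f^{-\tau}-\xi_H$.
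\end{proof}

\section{Optimality of the rate}\label{sec_low}

\begin{proof}[Proof of Theorem \ref{thm_patch}(ii)]
Let $0<\ell\le1/8$ and $0<a<b\le1/36$. We shall fix $\ell$ and $b$, and then let $a\to0$. In Steps 1--3 the implicit constants are independent of all three parameters.

\step{Step 1 - the initial patch:}
Put $\epsilon=\ell a^2$ and
\[
A_0=B\cup\Sigma,\qquad \Sigma=\{1\le|x|<1+\ell,\ a<r<2a,\ z>0\}.
\]
Then
\begin{equation}\label{sizes}
|\Sigma|\sim\epsilon,\qquad\delta:=\int_\Sigma r^2dx\sim\epsilon a^2=\epsilon^2/\ell,\qquad D[1_\Sigma]\lesssim\ell\delta\sim\epsilon^2 .
\end{equation}
By \eqref{expand}, $\eta[\xi(t)]=\eta[1_{A_0}]\lesssim\epsilon^2$. We use the notation \eqref{frame}. Theorem \ref{thm_coer} and \eqref{speed} show that, for all $t$,
\begin{equation}\label{apriori}
|h|\le1,\qquad D[h]\lesssim\epsilon^2,\qquad\|r^2h\|_1+\|v\|_2+|\dot\tau-W|\lesssim\epsilon .
\end{equation}
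By \eqref{BS} and Lemma \ref{lem_est}(a), it follows that
\begin{equation}\label{wsup}
\|w^r/r\|_\infty+\|w^z\|_\infty\lesssim\epsilon^{1/5}.
\end{equation}

\step{Step 2 - an expanding test function:}
Fix $\alpha\in C_c^\infty((\frac12,3))$ with $\alpha=1$ on $[1,2]$, and $\beta\in C_c^\infty((\frac12,\frac32))$ with $\beta=1$ on $[\frac34,\frac54]$. For $0\le t\le T:=5\log(b/a)$, set
\[
s=s(t)=ae^{t/5},\qquad\phi(t,x)=\alpha(r/s)\beta(z),\qquad I(t)=\int\phi h\,dx .
\]
By \eqref{center}, $|\tau(0)|\lesssim\epsilon a^2$. So for small $a$,
\begin{equation}\label{I0}
I(0)=|\Sigma|+O(\epsilon a^2)\ge c_0\epsilon,
\end{equation}
where $c_0>0$ is universal. Since $\int_BU\cdot\nabla\phi\,dx=0$,
\[
I'(t)=\int(\partial_t\phi+U\cdot\nabla\phi)h\,dx+\int(w\cdot\nabla\phi)h\,dx+\int_Bw\cdot\nabla\phi\,dx=:J_1+J_2+J_3 .
\]

\step{Step 3 - the three errors:}
Let $\Omega$ be the support of $\phi(t,\cdot)$. On $\Omega$ we have $r\sim s$, and $|\Omega\cap\{d<\epsilon/s^2\}|\lesssim\epsilon$. So \eqref{Psi_d} and \eqref{apriori} give
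\begin{equation}\label{local}
\int_\Omega d\,|h|\,dx\lesssim\frac{\epsilon^2}{s^2},\qquad\int_\Omega|h|\,dx\lesssim\epsilon .
\end{equation}
We compute
\[
\partial_t\phi+U\cdot\nabla\phi=\frac rs\,\alpha'\Big(\frac rs\Big)\beta(z)\Big(\frac{U^r}r-\frac15\Big)+\alpha\Big(\frac rs\Big)\beta'(z)U^z .
\]
On $\Omega$ we have $d=||x|-1|$ and $0\le|x|-z\le9s^2$. Hence $|U^r/r-1/5|\lesssim d+s^2$ by \eqref{U}, and $d\ge1/8$ wherever $\beta'\ne0$. Together with \eqref{wsup} and \eqref{local}, this yields
\[
|J_1|\lesssim\frac{\epsilon^2}{s^2}+\epsilon s^2,\qquad|J_2|\lesssim\epsilon^{6/5}.
\]
Because $w$ is divergence-free, $J_3$ depends only on the values of $\phi$ on $\partial B$. Since $9s^2\le s/4$, these values are shared by
\[
\hat\phi=\alpha(r/s)\,\beta\big(1+(z-1)/s\big).
\]
This function has gradient $O(1/s)$ and support of volume $O(s^3)$. Therefore
\[
|J_3|\le\|w\|_{L^2(B)}\|\nabla\hat\phi\|_2\lesssim\epsilon s^{1/2}.
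\]
Integrating in time and recalling that $\epsilon/a^2=\ell$, we arrive at
\[
|I(T)-I(0)|\le C\epsilon\big(\ell+b^{1/2}+\epsilon^{1/5}T\big).
\]
Fix $\ell$ and $b$ so that $C(\ell+b^{1/2})\le c_0/4$. Since $\epsilon^{1/5}T\to0$ as $a\to0$, \eqref{I0} gives $I(T)\ge c_0\epsilon/2$ for all small $a$.

\step{Step 4 - comparison with an arbitrary translate:}
The function $\phi(T,\cdot)=\alpha(r/b)\beta(z)$ does not depend on $a$, and it is supported away from the axis. If $\sigma$ is admissible for $\xi(T)$, then \eqref{test} and \eqref{center} give
\begin{align*}
\epsilon\lesssim I(T)&=\int\phi^{\tau}(\xi(T)-\xi_H^\sigma)\,dx+O(|\tau-\sigma|)\\
&\lesssim\min\{\|r^2(\xi(T)-\xi_H^\sigma)\|_1,\ \|u(T)-u_H^\sigma\|_2\}.
\end{align*}
If $\sigma$ is not admissible, the first of these two norms is at least $\varepsilon_0$. In that case \eqref{apriori} also forces $|\sigma-\tau|\gtrsim1$, so the second norm is at least $\|u_H^\tau-u_H^\sigma\|_2-C\epsilon\gtrsim1$.

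With $\ell$ and $b$ fixed, \eqref{sizes} gives $\epsilon\sim\sqrt\delta$ and $T=\frac54\log\frac1\delta+O(1)$. Finally, $\delta$ depends continuously on $a$ and tends to $0$ with $a$, so every small value of $\delta$ occurs.
\end{proof}

\section{Failure of the weighted estimate without the sign condition}\label{sec_fail}

We use the following consequence of Choi--Jeong \cite[Theorem 1.1]{CJ2}. Let $0\not\equiv\gamma_0\in C_c^\infty(\R^3)$ be axi-symmetric, odd in $z$, and non-positive for $z>0$. Then the solution $\gamma(t)$ of \eqref{euler} with data $\gamma_0$ satisfies $\|r^2\gamma_-(t)\|_1\to\infty$ as $t\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm_fail}]
Take such a $\gamma_0$, as small as the theorem requires, and choose $T$ with $\|r^2\gamma_-(T)\|_1>K$. For large $L$, let $\xi_L$ be the solution with data $\xi_H^L+\gamma_0$. Denote its velocity by $u_L$ and its flow by $X_L$. Then $\xi_L=f_L+\gamma_L$, where $f_L=\xi_H^L\circ X_L^{-1}$ and $\gamma_L=\gamma_0\circ X_L^{-1}$.

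By conservation of energy and Lemma \ref{lem_est}(c), $|u_L|\le C(1+r^{1/4})$ uniformly in $L$ and $t$. So there is $R$, independent of $L$, such that on $[0,T]$ the supports of $\gamma_L$ and $f_L$ lie in $B_R$ and $B_R(Le_z)$, respectively. In particular, the fields $u_L$ are uniformly bounded and uniformly log-Lipschitz, and $\K[f_L]\to0$ locally uniformly as $L\to\infty$.

By the Arzel\`a--Ascoli theorem, the maps $X_L^{-1}$ converge locally uniformly on $[0,T]\times\R^3$ along a sequence $L\to\infty$. Along this sequence $\gamma_L$ converges uniformly to some $\gamma_\infty$, and $u_L\to\K[\gamma_\infty]$ locally uniformly. Thus $\gamma_\infty$ is a bounded, compactly supported solution of \eqref{euler} with data $\gamma_0$. By uniqueness, $\gamma_\infty=\gamma$. For a large $L$ in the sequence and every $\sigma$, we conclude that
\[
\|r^2(\xi_L(T)-\xi_H^\sigma)\|_1\ge\|r^2(\gamma_L)_-(T)\|_1>K .
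\]
A translation by $-Le_z$ finishes the proof.
\end{proof}

\section{Stability of the core without the sign condition}\label{sec_sign}

This section proves Theorem \ref{thm_sign}. We shall choose a large constant $K\ge2$, then a small $c$, and then a small $\delta_0$. The implicit constants depend only on $M$, and not on $K$ or $c$. Put
\begin{equation}\label{param}
\mu=\delta^{4/9},\qquad\lambda=(K\sqrt\delta)^{4/7},\qquad\text{so that}\quad\lambda^2\mu=K^{8/7}\delta^{64/63}\le\delta .
\end{equation}

\subsection{The bootstrap assumption}\ \\

Let $[0,T_*)\subset[0,T)$ be the largest interval on which, at each time, there is $\sigma$ with
\begin{equation}\label{boot}
\|\xi(t)-\xi_H^\sigma\|_1<\mu,\qquad\|u(t)-u_H^\sigma\|_2<K\sqrt\delta .
\end{equation}
By continuity, $T_*>0$. We work on $[0,T_*)$ with the notation \eqref{frame}. Lemma \ref{lem_center} gives
\[
\|h\|_1\lesssim\mu,\qquad\|v\|_2\lesssim K\sqrt\delta,\qquad|\dot\tau-W|\lesssim\mu,\qquad|\tau(0)|+\|h(0)\|_1\lesssim\delta .
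\]
By Lemma \ref{lem_est}(c),
\begin{equation}\label{vbound}
|v|\lesssim\lambda+(K^2\delta)^{1/4}\min\{r,\ 1+\|\omega\|_\infty\}^{1/4}.
\end{equation}
We choose $c$ so small that
\begin{equation}\label{vsmall}
|v|\le W/4\qquad\text{wherever }\min\{r,\|\omega\|_\infty\}\le c/\delta .
\end{equation}
For $|x|\ge2$ we have $|u_H|\le W/8$ by \eqref{U}. So \eqref{cond} and \eqref{vsmall} give $u_H^z+v^z\le W/2$ in that whole region. Also, by \eqref{vbound}, $w$ is uniformly small on $\{r\le8\}$. Consequently
\begin{equation}\label{drift}
V^z\le-W/3\quad\text{for }|x|\ge2,\qquad V^r-V^z>0\quad\text{for }|x|\ge2,\ r\le8 .
\end{equation}
This is the only use of \eqref{cond}.

Fix a smooth non-increasing function $\Theta$ with $\Theta=1$ on $(-\infty,3]$ and $\Theta=0$ on $[4,\infty)$. The Lipschitz function $\chi=\Theta(z)\Theta(r-z)$ equals $1$ on $B_2$ and is supported in $\{r\le8,\ |z|\le4\}\subset B_9$. We split the solution as
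\[
\xi_1=\chi\tilde\xi=\xi_H+h_1,\qquad h_1=\chi h,\qquad\xi_2=(1-\chi)\tilde\xi=(1-\chi)h .
\]
The influence of $\xi_2$ on the core will be measured by
\[
j(t)=\int\frac{r^2}{|x|^4}\,|\xi_2|\,dx .
\]

\subsection{Trajectories in the wake}\ \\

For $x_0$ off the axis, let $Y_t=X_t(x_0)-\tau(t)e_z$. This is a trajectory of $V$ that never meets the axis. We denote its coordinates by $r_t,z_t$, and we put $\chi_t=\chi(Y_t)$.

By \eqref{drift}, the half-space $\{z\le3\}$ is forward invariant, and $\chi_t$ is non-increasing once the trajectory is in it. Before that, the trajectory spends a time at most $3/W$ in $\{3<z<4\}$. The times at which $\chi_t<1$ are therefore covered by at most two intervals, on each of which $|Y_t|\ge2$ and $\dot z_t\le-W/3$. It follows that every trajectory satisfies
\begin{equation}\label{every}
\int_0^{T_*}|\dot\chi_t|\,dt+\int_0^{T_*}\frac{1-\chi_t}{|Y_t|^2}\,dt\lesssim1 .
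\end{equation}

Let $\Lambda=\{x_0\in B:\xi_0(x_0)>0\}$. Outside $\Lambda$ we have $|\xi_0|\le|\xi_0-\xi_H|$, so
\begin{equation}\label{bad}
\int_{\R^3\setminus\Lambda}|\xi_0|\,dx_0\le\delta .
\end{equation}
For $x_0\in\Lambda$ we have $\chi_0=1$ and $\dot\chi_t\le0$, so $1-\chi_t=\int_0^t|\dot\chi_s|\,ds$. The impulse that these particles have carried out of the cut-off region is measured by
\[
Q(t)=\int_\Lambda\xi_0(x_0)\int_0^tr_s^2\,|\dot\chi_s|\,ds\,dx_0 .
\]
We note that
\begin{equation}\label{outmass}
\int_\Lambda\xi_0\int_0^t|\dot\chi_s|\,ds\,dx_0\le\|\xi_2(t)\|_1\lesssim\mu,\qquad\text{and hence}\qquad Q(t)\lesssim\mu .
\end{equation}

\begin{lem}\label{lem_wake}
For $t<T_*$,
\[
\int_0^tj(s)\,ds+\int\psi_H|\xi_2(t)|\,dx\lesssim\delta+Q(t).
\]
\end{lem}

\begin{proof}
We write both terms as integrals over $x_0$. By \eqref{every} and \eqref{bad}, the points outside $\Lambda$ contribute $O(\delta)$.

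Let $x_0\in\Lambda$, and suppose that $\dot\chi_s\ne0$. Then $\chi_t<1$ for all $t\ge s$. Hence $|Y_t|\ge2$ and $z_t\le3-W(t-s)/3$, which gives $|Y_t|\gtrsim1+t-s$. Fix $t\ge s$ and put $L=1+t-s$. By Young's inequality,
\[
(K^2\delta r)^{1/4}=\lambda^{7/8}r^{1/4}\le r/L+\lambda^{7/6}L^{1/3}.
\]
So \eqref{U} and \eqref{vbound} imply
\[
\dot r_{t'}\lesssim\big((1+t'-s)^{-4}+L^{-1}\big)r_{t'}+\lambda L^{1/3},\qquad s\le t'\le t .
\]
Gronwall's inequality gives $r_t\lesssim r_s+\lambda L^{4/3}$. Therefore
\[
\frac{r_t^2}{|Y_t|^4}\lesssim\frac{r_s^2+\lambda^2}{(1+t-s)^{4/3}},\qquad\psi_H(Y_t)=\frac{r_t^2}{15|Y_t|^3}\lesssim r_s^2+\lambda^2 .
\]
We insert $1-\chi_t=\int_0^t|\dot\chi_s|\,ds$ and use Fubini's theorem. The contribution of $\Lambda$ is at most
\[
C\int_\Lambda\xi_0\int_0^t(r_s^2+\lambda^2)|\dot\chi_s|\,ds\,dx_0\lesssim Q(t)+\lambda^2\mu\le Q(t)+\delta,
\]
by \eqref{outmass} and \eqref{param}.
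\end{proof}

\subsection{Energy and impulse of the core}\ \\

\begin{lem}\label{lem_core}
For $t<T_*$,
\[
\F[\xi_1(t)]\le C\delta-\frac1{40}Q(t),\qquad|P[\xi_1(t)]-P_H|\lesssim\delta+Q(t).
\]
\end{lem}

\begin{proof}
Put $\Phi_2=\Phi[\xi_2]$ and
\[
\Psi_1=\psi[\xi_1]-\frac W2r^2=\Psi+\psi[h_1],\qquad\hat u=\K[\xi_2]-2\Phi_2(0)e_z .
\]
By Lemma \ref{lem_est}(a),
\begin{equation}\label{h1}
\|\Phi[h_1]\|_\infty+\|\nabla\Phi[h_1]\|_\infty\lesssim\mu^{1/5}.
\end{equation}

\step{Step 1 - the balance laws:}
We have $\partial_t\xi_1+V\cdot\nabla\xi_1=\tilde\xi\,V\cdot\nabla\chi$. The function $\xi_1$ is bounded and supported in $B_9$, and $\psi[\xi_1]$ is continuous in time with values in $C^1(\overline{B_9})$. So we may differentiate the quadratic form $E[\xi_1]$ by testing this equation with $\psi[\xi_1]$.

The field $V-\hat u$ is the sum of $\K[\xi_1]$ and a spatially constant multiple of $e_z$. Since $\K[\xi_1]\cdot\nabla\psi[\xi_1]=0$, both $(V-\hat u)\cdot\nabla\Psi_1$ and $(V-\hat u)\cdot\nabla r^2$ are constant multiples of $\partial_z\psi[\xi_1]$. By \eqref{odd}, their integrals against $\xi_1$ vanish. Thus
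\begin{align}
\frac d{dt}\F[\xi_1]&=-\int(\hat u\cdot\nabla\Psi_1)\xi_1\,dx-\int\xi_0\,\Psi_1(t,Y_t)\,\dot\chi_t\,dx_0,\label{dF}\\
\frac d{dt}P[\xi_1]&=\int r\hat u^r\xi_1\,dx+\frac12\int\xi_0\,r_t^2\,\dot\chi_t\,dx_0 .\label{dP}
\end{align}

\step{Step 2 - the interaction terms:}
Let $H=|y|^{-4}*_{\R^5}|\xi_2|$. For $|y|\le9$ and $|y'|\ge2$ we have $\big||y-y'|^{-3}-|y'|^{-3}\big|\lesssim|y-y'|^{-4}$. So \eqref{BS} gives $|\hat u^r|/r+|\hat u^z|\lesssim H$ on $B_9$. For any axi-symmetric $C^1$ function $f$, it follows that
\begin{equation}\label{uhat}
|\hat u\cdot\nabla(r^2f)|\lesssim r^2H\,(|f|+|\nabla f|)\qquad\text{on }B_9 .
\end{equation}
If $k$ is axi-symmetric, supported in $B_9$, and $|k|\le M+1$, then
\begin{equation}\label{Hk}
\int r^2H|k|\,dx=\frac1\pi\int|\xi_2|\,\big(|y|^{-4}*|k|\big)\,dy\lesssim\|r^2k\|_1^{1/5}\,j .
\end{equation}
Here we used Lemma \ref{lem_est}(a) where $|y|\le18$, and the decay of the kernel where $|y|\ge18$. In particular, the first term in \eqref{dP} is $O(j)$.

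In \eqref{dF} there is a cancellation. Since $\Psi=0$ on $\partial B$ and $\hat u$ is divergence-free, $\int_B\hat u\cdot\nabla\Psi\,dx=0$. Hence
\[
\int(\hat u\cdot\nabla\Psi_1)\xi_1\,dx=\int(\hat u\cdot\nabla\Psi_1)h_1\,dx+\int_B\hat u\cdot\nabla\psi[h_1]\,dx=O(\mu^{1/5}j),
\]
by \eqref{h1}, \eqref{uhat} and \eqref{Hk}.

\step{Step 3 - the flux terms:}
Where $\nabla\chi\ne0$ we have $|x|\ge2$ and $r\le8$. There, \eqref{Psi} and \eqref{h1} give $r^2/20\le-\Psi_1\le r^2$. We integrate the last terms of \eqref{dF} and \eqref{dP} in time. The set $\Lambda$ contributes at most $-Q/20$ to the first, and exactly $-Q/2$ to the second. Its complement contributes $O(\delta)$ to each, by \eqref{every} and \eqref{bad}.

At $t=0$ we have $\|h_1\|_1\lesssim\delta$, so $\F[\xi_1(0)]\le C\delta$ by \eqref{expand}, and $|P[\xi_1(0)]-P_H|\lesssim\delta$. With Lemma \ref{lem_wake}, we obtain the stated bound on the impulse, together with
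\[
\F[\xi_1(t)]\le C\delta-\frac1{20}Q+C\mu^{1/5}(\delta+Q).
\]
For small $\delta_0$, this proves the lemma.
\end{proof}

\subsection{Proof of the stability theorem (Theorem \ref{thm_sign})}\ \\

\begin{proof}
Let $t<T_*$. By transport, $\|(\xi-1)_+\|_1+\|\xi_-\|_1\le\delta$. Hence $\|\xi_1-\bar\xi_1\|_1+\|r^2(\xi_1)_-\|_1\lesssim\delta$. By Lemma \ref{lem_core},
\[
\eta[\xi_1]\lesssim\delta+Q^2,
\]
which is small by \eqref{outmass}. The center of $\xi_1$ is $0$, because $N[h_1]\lesssim\mu$ and $\xi_1=\tilde\xi$ on the support of $\zeta$. We apply Lemma \ref{lem_core}, the identity in \eqref{expand}, and Theorem \ref{thm_coer} with $p=2$:
\[
\frac1{40}Q\le C\delta-\F[\xi_1]\le C\delta+D[h_1]+E[h_1]\lesssim\delta+Q^2 .
\]
Since $Q\lesssim\mu$, it follows that $Q\lesssim\delta$. Therefore
\begin{equation}\label{final}
|P[\xi_1]-P_H|+D[h_1]+\|r^2h_1\|_1^2\lesssim\delta,\qquad\int_Bh_-\,dx\lesssim m(\delta).
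\end{equation}

Conservation of $\int\xi\,dx$ gives $\int h\,dx\le\delta$. Outside $B$ we have $h_-=\tilde\xi_-$. Thus
\[
\|h\|_1=\int h\,dx+2\int h_-\,dx\lesssim m(\delta).
\]
Conservation of energy gives
\[
E[h]+\int\psi_Hh\,dx=E[\xi_0-\xi_H]+\int\psi_H(\xi_0-\xi_H)\,dx=O(\delta).
\]
By \eqref{final} and Lemma \ref{lem_wake},
\[
\int\psi_Hh\,dx=\int\Psi h_1\,dx+W(P[\xi_1]-P_H)+\int\psi_H\xi_2\,dx=O(\delta).
\]
So $\|v\|_2\lesssim\sqrt\delta$. Since $h=h_1$ on $B_2$, \eqref{speed} and \eqref{final} give $|\dot\tau-W|\lesssim\sqrt\delta$.

We have proved \eqref{sign_concl} on $[0,T_*)$, with a constant $C\ge1$ that does not depend on $K$. Take $K=2C$, and take $\delta_0$ so small that $Cm(\delta)\le\mu/2$. Then both bounds in \eqref{boot} are improved by a factor $2$. By continuity, $T_*=T$.

It remains to prove the last assertion. Along a trajectory, $\frac d{dt}(r\xi)=u^r\xi$. Hence $\|\omega(t)\|_\infty$ is continuous and grows at rate at most $M\|u^r(t)\|_\infty$. Suppose that $\|\omega_0\|_\infty\le c/(2\delta)$, and that $\|\omega(t)\|_\infty$ first reaches $c/\delta$ at a finite time $T'$. What we have proved applies on $[0,T')$. There $|u^r|\le1$, by \eqref{U} and \eqref{vsmall}. So $c/\delta\le c/(2\delta)+MT'$, that is, $T'\ge c/(2M\delta)$.
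\end{proof}

\end{document}
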